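# Counting dynamical quantum phase transitions through multiband mode dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sudden quenches of one-dimensional quadratic fermionic Hamiltonians with any number of bands. For two bands, Mitra and Srivastava identified dynamical quantum phase transitions (DQPTs) with the restoration of a spin-flip symmetry in selected modes, and the critical times form periodic sequences. We extend this criterion to any number of bands, show that restoration occurs at half the critical time, and count the modes that satisfy it. For every analytic quench, the number of conical Loschmidt zeros up to time $T$, each of which gives a kink in the rate function, is $CT^2+o(T^2)$ with an explicit $C$. No non-resonance assumption is needed. The constant vanishes for two bands. With three or more bands, a generic finite-range quench has either no zero at all or $C>0$. In the Ising chain, an arbitrarily weak staggered field turns the periodic sequence into the quadratic law.

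***Introduction.—*** A quantum phase transition is a non-analytic change of the ground state as a coupling is varied. A DQPT is its real-time counterpart: after a quench, zeros of the Loschmidt amplitude make the rate function non-analytic at critical times [1,2]. In two-band chains these zeros sit at a few critical momenta and recur periodically. They are tied to changes of band topology [3] and to jumps of the dynamical topological order parameter (DTOP) [4]. Mitra and Srivastava [5] recently described them through dynamical mode energies (DMEs). Among the modes of zero DME, they singled out those in which a spin-flip symmetry is restored, and recovered the rate function and the periodic critical times from this condition.

Less is known beyond two bands. For one filled band, Huang and Balatsky [6] gave a polygon condition for zeros, and Mendl and Budich [7] argued by ergodicity and dimension counting that the zeros are isolated in one dimension. Unevenly spaced critical times have been found in several multiband chains [8–11]. Najafi, Rajabpour and Viti [12] obtained a two-integer family of critical times for the Néel quench of the $XY$ chain. To our knowledge, no law for the number of multiband DQPTs has been established.

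In this paper we extend the symmetry-restoration criterion to all band numbers and fillings. We then prove a counting law, which takes the place of the periodic sequences of Ref. [5]. The closest mathematical results are the density theorems for fixed quasiperiodic functions and sets [13–15], from which we borrow the idea of averaging over a torus. The Loschmidt amplitude is not quasiperiodic in momentum, and approaches such a function only after momentum is magnified by a factor $t$. This magnification is the origin of the quadratic law. Proofs are in the Supplementary material.

***Dynamical mode energy.—*** Let $H(k)$ be the $M\times M$ post-quench Bloch Hamiltonian. Let $P(k)=VV^\dagger$ be the rank-$n$ projector onto the initially filled bands, with $V$ an orthonormal frame. Both $H$ and $P$ are real analytic and $2\pi$-periodic. With $U=e^{-iH(k)t}$, the mode amplitude and the thermodynamic rate function are

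$$
G(k,t)=\det(V^\dagger UV),\qquad r(t)=-\frac1{2\pi}\int_0^{2\pi}\ln|G(k,t)|^2\,dk .\tag{1}
$$

Superconductors are included by taking the Bogoliubov–de Gennes matrix for $H(k)$, up to a constant factor in $r$.

The evolved and flattened pre-quench Hamiltonian is $Q(t)=U^\dagger(1-2P)U$. We define the DME matrix and the part of $Q$ that is odd in time,

$$
D(t)=V^\dagger Q(t)V,\qquad Q_o(t)=\tfrac12[Q(t)-Q(-t)] .
$$

**Result 1.** *At every momentum,*

$$
|G(k,t)|^2=\det\frac{1-D(t)}2,\qquad |G(k,2t)|^4=\det\big[1-Q_o(t)^2\big].\tag{2}
$$

*Hence $G(k,2t)=0$ exactly when $Q(t)$ and $Q(-t)$ share an eigenvector with opposite eigenvalues. In that case $D$ has a zero eigenvalue at some time in $(0,t]$.*

This is an application of the geometry of two projectors [16]. For the pseudospin vector $\vec d$ of Ref. [5], only $d^x$ is odd in time, so $Q_o=\pm d^x\sigma_x$. The condition becomes $(d^x)^2=1$, which is their symmetry restoration.

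Equation (2) places restoration at *half* the critical time. In the normalization of Ref. [5] the pseudospin precesses at frequency $4\lambda_k$, whereas Eq. (9) there uses $2\lambda_k$. The critical times listed there are correct, but at those times the DME is maximal rather than zero, as also noted in Ref. [17].

***Counting the transitions.—*** Call a zero of $G$ *conical* if the lowest-order homogeneous term of its Taylor series in $(k,t)$ has no real zero except the origin. Every simple zero, meaning one with $\mathrm{Im}(\overline{\partial_tG}\,\partial_kG)\ne0$, is conical. Each conical zero produces a kink in $r(t)$, and no other zero can cancel it (Sec. II). We write $\mathcal N(T)$ for the number of conical zeros with $0\le k<2\pi$ and $0<t\le T$.

By Rellich's theorem [18], the energies $E_j(k)$ and their eigenvectors can be chosen analytic for all real $k$. The Cauchy–Binet formula gives

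$$
G(k,t)=\sum_{|I|=n}w_I(k)\,e^{-iE_I(k)t},\qquad E_I=\sum_{j\in I}E_j,\tag{3}
$$

where $w_I$ is the principal minor of $P$ on the set $I$ in this eigenbasis.

Choose analytic functions $\omega=(\omega_1,\dots,\omega_q)$ such that every difference $E_I-E_J$ is an integer combination of them, and no nontrivial integer combination vanishes identically. This is possible because the differences generate a finitely generated torsion-free group. All resonances are absorbed in this choice. Up to a phase,

$$
G(k,t)=f\big(k,\omega(k)t\big),
$$

where $f(k,\theta)$ is a trigonometric polynomial on the torus $\mathbb T^q=(\mathbb R/2\pi\mathbb Z)^q$.

Let $S$ be the set of points near which $\{f=0\}$ is an analytic manifold of codimension two and $|f|$ is comparable to a power of the distance from it. In particular, $S$ contains every zero at which $df$ has real rank two. Let $S_k$ be the slice of $S$ at momentum $k$.

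**Result 2.** *For every analytic quench,*

$$
\mathcal N(T)=CT^2+o(T^2),\qquad
C=\frac1{2(2\pi)^q}\int_0^{2\pi}\!dk\int_{S_k}\big|\iota_\omega\iota_{\omega'}\,d\theta_1\wedge\dots\wedge d\theta_q\big| .\tag{4}
$$

*Here $\omega'=d\omega/dk$, and $\iota$ denotes contraction of a form with a vector. If $q\le2$, the error is $O(T)$. If no nontrivial integer combination of the $\omega_a$ is constant in $k$, then for each fixed $s>0$,*

$$
\mathcal N(t+s)-\mathcal N(t)=2Cst+o(t).\tag{5}
$$

When Eq. (5) holds with $C>0$, the gaps between successive kinks tend to zero.

For two bands $q\le1$, so $C=0$, in agreement with the periodic sequences of Ref. [5]. For $q=2$, the inner integral is a sum over the $\#S_k$ points of $S_k$:

$$
C=\frac1{8\pi^2}\int \#S_k\;|\omega_1\omega_2'-\omega_2\omega_1'|\,dk .\tag{6}
$$

For three bands with one filled, $S_k$ consists of the two mirror-image triangles with sides $w_1,w_2,w_3$, whenever these exist. Therefore

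$$
C=\frac1{4\pi^2}\int_{\max_j w_j(k)<1/2}\left|\det\begin{pmatrix}1&1&1\\E_1&E_2&E_3\\E_1'&E_2'&E_3'\end{pmatrix}\right|dk .\tag{7}
$$

The initial state enters only through the window of integration, which is the admissible region of Refs. [6,7].

To decide when $C>0$, define

$$
A=\sum_Iw_IE_Ie^{-iE_It},\qquad B=\sum_Iw_IE_I'e^{-iE_It}.
$$

**Result 3.** *(a) If $\mathrm{Im}(\bar AB)\neq0$ at a single zero of $G$, then $C>0$.*

*(b) Fix $M\ge3$, $1\le n<M$ and a hopping range $R\ge1$. Consider all pairs $(H_0,H)$ of pre- and post-quench Bloch Hamiltonians of range at most $R$, with $H_0$ gapped above band $n$. On an open dense set of these pairs, either $G$ has no zero at all or $C>0$.*

Thus, for three or more bands, one DQPT generically forces quadratically many.

The count $\mathcal N$ includes zeros that occur at the same time, but large coincidences are exceptional. Replace $H(k)$ by $(1+\eta\cos k)H(k)$ with $|\eta|<1$. This moves a zero $(k,t)$ to $(k,t/(1+\eta\cos k))$ and preserves $C>0$. Two zeros with different $\cos k$ share a time for at most one $\eta$. For all but countably many $\eta$, there are therefore at least $\mathcal N(T)/2$ distinct kinks up to time $T$.

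The DTOP records few of these events. The winding of $G$ around the zone is $O(t)$, so its positive and negative jumps cancel to leading order.

***$XY$ Model.—*** We add a staggered field to the model of Ref. [5]:

$$
H=-\sum_j\Big[\tfrac{1+\Delta}2\sigma_j^x\sigma_{j+1}^x+\tfrac{1-\Delta}2\sigma_j^y\sigma_{j+1}^y+\big(\mu+(-1)^j\delta\big)\sigma_j^z\Big].\tag{8}
$$

Zeros are counted over the reduced zone $|k|\le\pi/2$.

First take $\Delta=1$ and $0<\mu<1$, and start from the state polarized along $z$. At $\delta=0$ this is the standard quench across the Ising critical point, with periodic critical times. For every sufficiently small $\delta\ne0$, we find instead

$$
\mathcal N(T)=CT^2+O(T),\qquad C=\frac{4(1-\mu^4)}{\pi^2\mu^4}\,\delta^2+O(\delta^4).\tag{9}
$$

The linear growth of the number of DQPTs is thus unstable to arbitrarily weak staggering. This complements the uneven spacing reported for alternating fields in Ref. [8].

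Next take $\delta=0$, $\mu>0$ and $\Delta\neq0$, and start from the Néel state along $z$. The amplitude and its two-integer family of zeros are due to Ref. [12]. With $\lambda_k=[(\mu+\cos k)^2+\Delta^2\sin^2k]^{1/2}$, Eq. (6) counts these zeros:

$$
C=\frac2{\pi^2}\int_0^{\pi/2}|\lambda_k\lambda_{k+\pi}'-\lambda_{k+\pi}\lambda_k'|\,dk>0.\tag{10}
$$

For $\Delta=1$ this equals $4\pi^{-2}(1+\mu^2)\arctan\min(\mu,1/\mu)$.

The critical point $\mu=\Delta=1$ gives an independent check. There the kinks are exactly at

$$
t=\frac\pi4\sqrt{m_1^2+m_2^2},\qquad m_1>|m_2|,\quad m_1+m_2\text{ odd},\tag{11}
$$

with one zero for each pair of integers. Counting them is the Gauss circle problem. Sierpiński's estimate [19] gives $\mathcal N(T)=2T^2/\pi+O(T^{2/3})$, in agreement with Eq. (10). By Landau's theorem on sums of two squares [20], the number of distinct times is of order $T^2/\sqrt{\ln T}$. In this quench $G\ge0$ and the dynamical phase vanishes, so the DTOP never jumps. Its agreement with symmetry restoration in Ref. [5] therefore does not extend to all multiband quenches.

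***Conclusion.—*** Symmetry restoration at time $t$ characterizes a Loschmidt zero at time $2t$ for any number of bands. The number of conical zeros obeys the law (4) for every analytic quench. Two-band chains are exceptional in having $C=0$: with more bands, a generic quench has no DQPT or quadratically many. The genericity statement concerns Hamiltonians without symmetry constraints, while Results 2 and 3(a) hold in every symmetry class. Non-conical zeros, which need not produce kinks, are not included in the count.

## Supplementary material

### I. Dynamical symmetry restoration

Put $a_t=V^\dagger UV$. Then $D=1-2a_t^\dagger a_t$, which gives the first identity in Eq. (2).

For the second, let $Q_e=[Q(t)+Q(-t)]/2$. Since $Q(\pm t)^2=1$, we have $Q_e^2+Q_o^2=1$. Direct multiplication gives

$$
U^\dagger Q_eU^\dagger=(1-P)U^{\dagger2}(1-P)-PU^{\dagger2}P .
$$

The two complementary diagonal blocks of a unitary matrix have determinants of equal modulus. Hence $|\det Q_e|=|G(k,2t)|^2$, which proves the identity. The equation $Q_eu=0$ says $Q(t)u=-Q(-t)u$. The kernel of $Q_e$ is therefore invariant under $Q(t)$, and if it is nonzero it contains a common eigenvector with opposite eigenvalues.

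Suppose finally that $D$ has no zero eigenvalue on $(0,t]$. Since $D(0)=-1$, the least singular value $\sigma$ of $a_t$ satisfies $\sigma^2>1/2$. Both off-diagonal blocks of $U$ have norm $\sqrt{1-\sigma^2}$, so $\|a_{2t}-a_t^2\|\le1-\sigma^2$. The least singular value of $a_{2t}$ is then at least $2\sigma^2-1>0$, and $G(k,2t)\ne0$.

### II. Conical zeros and kinks of the rate function

Suppose there is a conical zero at time $t_0$. Then $G(\cdot,t_0)$ is not identically zero and has finitely many real zeros. Near each of them, Weierstrass preparation writes $G$ as a nonvanishing analytic function times $\prod_j(k-\kappa_j(t))$. For $a<\mathrm{Re}\,\kappa<b$,

$$
\int_a^b\ln|k-\kappa|\,dk=\pi|\mathrm{Im}\,\kappa|+\mathrm{Re}\,\chi(\kappa),
$$

where $\chi(\kappa)=(b-\kappa)\ln(b-\kappa)+(\kappa-a)\ln(\kappa-a)-(b-a)$ is holomorphic. The symmetric sum $\sum_j\chi(\kappa_j(t))$ is analytic in $t$. Summing over all roots that are real at $t_0$, we obtain

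$$
r(t)=\text{analytic}-\sum_j|\mathrm{Im}\,\kappa_j(t)|.\tag{S.1}
$$

At a conical zero the roots are $\kappa_j=k_0+c_j(t-t_0)+o(t-t_0)$ with $\mathrm{Im}\,c_j\ne0$. All terms of the sum in Eq. (S.1) are nonnegative and vanish at $t_0$. Thus

$$
r(t_0+\tau)+r(t_0-\tau)-2r(t_0)\le-c|\tau|
$$

for some $c>0$ and all small $\tau$, and $r$ is not differentiable at $t_0$. At times without any zero, $r$ is analytic.

### III. Proof of the counting law

If $q=0$ there are no zeros, so let $q\ge1$. Call a set *definable* if it is described by a first-order formula built from polynomials and from analytic functions restricted to compact boxes. We use the following standard facts [21].

1. The members of a definable family have a uniformly bounded number of connected components. Planar members of dimension at most one split into a uniformly bounded number of points and monotone arcs.
2. The boundary of a definable set has empty interior. For nonempty definable $X$, $\dim(\bar X\setminus X)<\dim X$.
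3. Finitely many definable sets can be partitioned compatibly into finitely many analytic submanifolds, called strata. Bounded strata have finite volume.

Being conical is a definable property. It says that, for some $c>0$, $\min|G|\ge c\max|G|>0$ on all small circles around the zero.

For $\phi\in\mathbb T^q$, let $\mathcal N_\phi(T)$ count the conical zeros of $f(k,\phi+\omega(k)t)$, so that $\mathcal N=\mathcal N_0$. We first compute the average over $\phi$, and then show that every $\phi$ has the same asymptotics.

**Step 1: the average.** Since $f(k,0)=1$, the order of vanishing of $f$ is finite everywhere, and hence bounded on compact sets. Stratify $\{f=0\}$ over a neighborhood of $0\le k\le2\pi$ so that this order is constant on each stratum.

Along a stratum of codimension two, the leading Taylor term of $f$ is then a homogeneous polynomial in the two normal coordinates. Refine the strata so that this polynomial has a nontrivial real zero either at all points of the stratum or at none. The strata of the second kind make up $S$, apart from a set of lower dimension.

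On each stratum $X$, consider

$$
\Psi:X\times\mathbb R\to\mathbb T^q,\qquad\Psi(k,\theta,t)=\theta-\omega(k)t .
$$

The surface $(k,t)\mapsto(k,\phi+\omega(k)t)$ is transverse to $X$ exactly when $\phi$ is a regular value of $\Psi$. By Sard's theorem, for almost every $\phi$ it is transverse to all strata. It then misses the strata of codimension at least three. It meets those of codimension one in curves, which contain no conical zero. At a point on a stratum of codimension two, the zero is conical exactly when that stratum is of the second kind.

For almost every $\phi$, therefore, $\mathcal N_\phi(T)$ is the number of preimages of $\phi$ in $S\times(0,T]$, with $0\le k<2\pi$. Write $\Omega=d\theta_1\wedge\dots\wedge d\theta_q$. Since $\dim S=q-1$, only terms containing $dt$ survive in the pullback of the volume form:

$$
\bigwedge_a(d\theta_a-\omega_a\,dt-t\omega_a'\,dk)=\pm dt\wedge(\alpha\pm t\beta),
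$$

where $\alpha=\iota_\omega\Omega$ and $\beta=dk\wedge\iota_\omega\iota_{\omega'}\Omega$. The area formula gives the average

$$
\overline{\mathcal N}(T)=\frac1{(2\pi)^q}\int_0^T\!dt\int_S|\alpha\pm t\beta| .
$$

The set $S$ has finite volume, and $\int_S|\beta|=2(2\pi)^qC$ by Fubini's theorem. Hence

$$
\overline{\mathcal N}(T)=CT^2+O(T),\qquad\overline{\mathcal N}(t+s)-\overline{\mathcal N}(t)=2Cst+O(1).\tag{S.2}
$$

**Step 2: magnifying the momentum.** Fix $s>0$. For $(k,\theta,\epsilon)\in[0,2\pi]\times\mathbb T^q\times[0,1]$, put

$$
g(x,\tau)=f\Big(k+\epsilon x,\ \theta+\frac{\omega(k+\epsilon x)-\omega(k)}{\epsilon}+\omega(k+\epsilon x)\tau\Big).
$$

This is analytic in all variables, including at $\epsilon=0$. For $\epsilon>0$, let $L(k,\theta,\epsilon)$ count the conical zeros of $g$ in $[0,1)\times(0,s]$. Conical zeros are isolated, so $L$ is bounded by fact 1.

For $\epsilon=1/t$ and $\theta=\phi+\omega(k)t$, $L$ counts the zeros in the cell $[k,k+1/t)\times(t,t+s]$. Sliding this cell across the zone gives, uniformly in $\phi$ and $t\ge1$,

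$$
\mathcal N_\phi(t+s)-\mathcal N_\phi(t)=t\int_0^{2\pi}L\big(k,\phi+\omega(k)t,1/t\big)\,dk+O(1).\tag{S.3}
$$

The error comes from the two end cells. Also $\mathcal N_\phi(1)$ is uniformly bounded by fact 1. Thus $\mathcal N_\phi(T)=O(T^2)$ uniformly in $\phi$.

The boundaries of the level sets of $L$ in $\{\epsilon>0\}$ form a definable set of dimension at most $q+1$. By fact 2, its closure meets the face $\epsilon=0$ in a closed set of dimension at most $q$. The face has dimension $q+1$, so this is a null set. Every other point of the face has a half-ball neighborhood on which $L$ is constant. We can therefore extend $L$ to $\epsilon=0$ so that it is bounded and is continuous at almost every point of that face.

**Step 3: equidistribution.** Let $m_t$ be the image of $dk$ under $k\mapsto(k,\phi+\omega(k)t,1/t)$. Let $m_\infty$ be the measure $dk\,d^q\theta/(2\pi)^q$ on the face $\epsilon=0$. For a nonzero $\nu\in\mathbb Z^q$ and a continuous function $\zeta$, consider

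$$
\int_0^{2\pi}\zeta(k)\,e^{i\nu\cdot(\phi+\omega(k)t)}\,dk .
$$

If $\nu\cdot\omega$ is not constant, it has finitely many critical points, and the integral tends to zero by the Riemann–Lebesgue lemma. If $\nu\cdot\omega$ is a constant $c$, then $c\neq0$ by the choice of $\omega$. The integral is then proportional to $e^{ict}$, and $T^{-2}\int_1^Tte^{ict}dt\to0$. Consequently, for every $\phi$,

$$
\frac2{T^2}\int_1^Tt\,m_t\,dt\longrightarrow m_\infty\quad\text{weakly}.
$$

Weak convergence extends to bounded measurable functions that are continuous $m_\infty$-almost everywhere, and so it applies to $L$. Integrating Eq. (S.3) over $t$ with $s=1$ gives

$$
\frac{\mathcal N_\phi(T)}{T^2}\longrightarrow\frac12\int L\,dm_\infty .
$$

The limit does not depend on $\phi$. By dominated convergence and Eq. (S.2), it equals $C$. Taking $\phi=0$ proves Eq. (4).

If no $\nu\cdot\omega$ is constant, then $m_t\to m_\infty$ without the time average. The same argument, with the second part of Eq. (S.2), proves Eq. (5).

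**Step 4: the error for $q\le2$.** We use Davenport's lattice-point argument [22]. For $\phi\in\mathbb R^q$, let $J_T(\phi)$ count those zeros in $\mathcal N_\phi(T)$ for which $\phi+\omega(k)t\in[0,2\pi)^q$. Then

$$
\mathcal N(T)=\sum_{\nu\in\mathbb Z^q}J_T(2\pi\nu),\qquad\overline{\mathcal N}(T)=\frac1{(2\pi)^q}\int_{\mathbb R^q}J_T\,d^q\phi .
$$

The function $J_T(\phi)$ is definable in $(\phi,T)$, because $f$ is evaluated only on a bounded set. It is uniformly bounded by fact 1, and supported in a ball of radius $O(T)$.

For $q=1$ this gives $\mathcal N=O(T)$. For $q=2$, the boundaries of its level sets consist of a bounded number of points and monotone arcs. These meet only $O(T)$ lattice cells, and $J_T$ is constant on every other cell. Thus $\mathcal N=\overline{\mathcal N}+O(T)$, which completes the proof of Result 2.

Fact 1 also bounds the number of components of $\{x\in[0,1]:\mathrm{Re}\,g(x,0)=0\}$. At a time without zeros, the phase of $G$ therefore changes by a bounded amount across each of the $O(t)$ cells. This is the bound on the winding quoted in the main text.

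### IV. Positivity of the constant

**Proof of Result 3(a).** At the zero, the derivatives of $f$ in the torus directions $\omega$ and $\omega'$ are $-iA$ and $-iB$, up to a common phase. If $\mathrm{Im}(\bar AB)\neq0$, they are linearly independent over the reals. The point then lies in $S$, the slice $S_k$ is a manifold nearby, and $\omega,\omega'$ span a complement to its tangent space. Hence $\beta\ne0$ on an open part of $S$, and $C>0$.

**Proof of Result 3(b).** Let $\mathcal O$ be the set of pairs that have a simple zero at which $H(k)$ is nondegenerate and $\mathrm{Im}(\bar AB)\ne0$. It is open by the implicit function theorem, and $C>0$ on it by (a). We show that every pair with a zero $(k_0,t_0)$, $t_0>0$, lies in $\overline{\mathcal O}$. The union of $\mathcal O$ and the complement of $\overline{\mathcal O}$ is then the required open dense set.

Work in an eigenbasis of $H(k_0)$. Put $\vartheta_j=E_jt_0$ and $Z=\mathrm{diag}(e^{-i\vartheta_j})$, and define

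$$
F(\vartheta,P)=\det(V^\dagger ZV),\qquad b_j=i\,\partial F/\partial\vartheta_j .
$$

Then $A=\sum_jE_jb_j$ and $B=\sum_jE_j'b_j$. Moreover, $F=0$ exactly when some $x\neq0$ satisfies $Px=x$ and $PZx=0$. For such an $x$, the numbers $v_j=|x_j|^2e^{-i\vartheta_j}$ sum to zero. Let

$$
\mathcal M=\{(\vartheta,x,P):\ \vartheta\in\mathbb R^M,\ Px=x,\ PZx=0,\ x_j\ne0\text{ for all }j\}.
$$

*$\mathcal M$ is a connected analytic manifold.* The set of $v$ with $\sum_jv_j=0$ and all $v_j\ne0$ is a complex vector space with hyperplanes removed, so it is connected. For $M\ge3$ these hyperplanes are distinct. A small loop around one of them shifts just one $\vartheta_j$ by $2\pi$. Hence the covering space with coordinates $(|x_j|,\vartheta_j)$ is also connected. The manifold $\mathcal M$ is a bundle over this covering space. Its fibers consist of the phases of the $x_j$ and the Grassmannian of $(n-1)$-planes in $\{x,Zx\}^\perp$, and are connected.

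*The projection of $\mathcal M$ is dense in $\{F=0\}$.* Give the vanishing components of $x$ small nonzero values. Restore $\sum_jv_j=0$ by a small change in one of the originally nonzero $v_j$. Then rotate $P$ slightly so that it fixes the new $x$ and annihilates the new $Zx$.

*None of $\mathrm{Im}(\bar b_1b_2)$, $\sum_j\vartheta_jb_j$ and $\vartheta_j-\vartheta_l$ with $j\neq l$ vanishes identically on $\mathcal M$.* By density, it suffices to find points of $\{F=0\}$ where they are nonzero. Let $e^{-i\vartheta_1},e^{-i\vartheta_2},e^{-i\vartheta_3}$ be the three cube roots of unity. On these three bands, let $P$ project onto $(1,1,1)$ if $n\le M-2$, and onto its orthogonal complement if $n=M-1$. Take each remaining band completely filled or empty, so that the rank is $n$. Then $F=0$, and $b_1,b_2,b_3$ are a common nonzero multiple of the three cube roots. Thus $\mathrm{Im}(\bar b_1b_2)\ne0$. Each of the other functions becomes nonzero after shifting a suitable $\vartheta_j$ by $2\pi$, if necessary.

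By analyticity, all these functions are nonzero on a dense subset of $\mathcal M$. We can reach such a point by adding a small constant matrix to $H$ and conjugating $H_0$ with a constant unitary close to the identity. After this change, $G(k_0,t_0)=0$, $H(k_0)$ is nondegenerate, and $A\ne0$. Since $b_1,b_2$ span $\mathbb C$ over the reals, $\mathrm{Im}(\bar Ab_j)\neq0$ for $j=1$ or $j=2$.

Finally, add $\eta\sin(k-k_0)\,\Pi_j$ to $H$, where $\Pi_j$ projects onto the $j$th eigenvector of $H(k_0)$. This preserves the zero and the derivative $\partial_tG=-iA$. It adds $\eta b_j$ to $B$ and $-i\eta t_0b_j$ to $\partial_kG$. Both $\mathrm{Im}(\bar AB)$ and $\mathrm{Im}(\overline{\partial_tG}\,\partial_kG)$ are nonconstant affine functions of $\eta$, so both are nonzero for all small $\eta\ne0$. The perturbed pair has range at most $R$ and lies in $\mathcal O$.

### V. Mode dynamics of the $XY$ chain

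After the Jordan–Wigner transformation, the uniform part of Eq. (8) acts on $(c_k,c_{-k}^\dagger)$ as $-2[(\mu+\cos k)\tau_z+\Delta\sin k\,\tau_y]$. The staggered field couples $k$ to $k+\pi$ through $-2\delta\tau_z$. For a chain length divisible by four, the many-body amplitude is the product of the resulting four-band amplitudes over $0<k<\pi/2$.

**Polarized state.** Set $\Delta=1$. In the eigenbasis of $\tau_x$,

$$
H(k)=-2\begin{pmatrix}0&h\\h^\dagger&0\end{pmatrix},\quad h=\begin{pmatrix}\mu+e^{ik}&\delta\\\delta&\mu-e^{ik}\end{pmatrix},\quad V=\frac1{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix}.
$$

Take the singular value decomposition $h=W_1\,\mathrm{diag}(s_1,s_2)W_2^\dagger$. Put $\omega=2(s_1,s_2)$ and $z=\mathrm{diag}(e^{i\theta_1},e^{i\theta_2})$. Then

$$
f=\tfrac1{16}\det\big[(W_1+W_2)z(W_1+W_2)^\dagger+(W_1-W_2)z^{-1}(W_1-W_2)^\dagger\big].\tag{S.4}
$$

Let $u=W_1^\dagger W_2$. For small $\delta$, the Hermitian matrix $K=i(1-u)(1+u)^{-1}$ exists at all but finitely many $k$. The identity $z+Kz^{-1}K=(K+iz)z^{-1}(K-iz)$ gives

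$$
f=\frac{|\det(1+u)|^2}{16\det z}\,\det(K+iz)\det(K-iz).\tag{S.5}
$$

The equation $\det(K+iz)=0$ determines $z_2$ in terms of $z_1$. The solution has $|z_2|=1$ when

$$
|\det K+iK_{22}z_1|^2-|iK_{11}-z_1|^2=0 .
$$

The left side is affine in $\sin\theta_1$. The product of its values at $\sin\theta_1=\pm1$ is $\prod_\sigma\det(K-\sigma)$, taken over the four matrices $\sigma=\mathrm{diag}(\pm1,\pm1)$. If this product is negative, $\det(K+iz)$ has exactly two zeros on the torus, both simple. If it is positive, there are none. The zeros of the other factor follow from $z\to-z$.

Put $u_\pm=W_1\,\mathrm{diag}(1,\pm1)W_2^\dagger$. Comparing Eqs. (S.4) and (S.5) at $z=i\sigma$ shows that the product is negative exactly when $\det(u_++u_+^\dagger)\det(u_-+u_-^\dagger)>0$. To evaluate this, define

$$
\gamma=\mu^2-\delta^2,\quad x=\mathrm{Re}\det h=\gamma-\cos2k,\quad y=x+\gamma-1,
$$

$$
p=|\det h|=\sqrt{1-\gamma^2+2\gamma x},\quad\Sigma=s_1^2+s_2^2=2(1+\gamma)+4\delta^2 .
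$$

With $e^{i\varphi}=\det h/p$, we have

$$
(s_1\pm s_2)u_\pm=h\pm e^{i\varphi}(\mathrm{adj}\,h)^\dagger,\qquad\det u_\pm=\pm e^{i\varphi}.
$$

Any $2\times2$ unitary satisfies $\det(u+u^\dagger)=2\,\mathrm{Re}\det u+|\mathrm{tr}\,u|^2-2$. Using $\mathrm{tr}\,h=2\mu$, we find

$$
p(\Sigma\pm2p)\det(u_\pm+u_\pm^\dagger)=4\big\{py\pm[(1+\gamma)y+4\delta^2x]\big\}.
$$

Apart from finitely many momenta, zeros therefore exist precisely in the window

$$
|(1+\gamma)y+4\delta^2x|<p|y| .\tag{S.6}
$$

Since $p\le1+\gamma$, this forces $xy<0$, that is, $\gamma-1<y<0$. There $1+\gamma-p$ is bounded away from zero, so $y=O(\delta^2)$. The endpoints of the window satisfy $y=-4\delta^2x/(1+\gamma\pm p)$. At $y=0$ we have $x=1-\gamma$ and $(1+\gamma)^2-p^2=4\gamma^2$. The width in $y$ is thus $2\delta^2(1-\gamma)p/\gamma^2+O(\delta^4)$, and the window occurs at both signs of $k$.

A common zero of the two factors in Eq. (S.5) would require $|K_{11}|=|K_{22}|$. At $\delta=0$ and $y=0$, these moduli are $|\tan\frac12\arg(\mu\pm e^{ik})|$ with $\cos k=\mu$, and exactly one of them equals 1. Hence $\#S_k=4$ in the window for small $\delta$.

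Finally, $\omega$ moves on a circle, and $p\,dp=\gamma\,dy$. This gives

$$
|\omega_1d\omega_2-\omega_2d\omega_1|=\frac{4\Sigma\,|dp|}{\sqrt{\Sigma^2-4p^2}}=\Big[\frac{2(1+\gamma)}p+O(\delta^2)\Big]|dy| .
$$

Each of the two windows contributes $4\delta^2(1-\gamma^2)/\gamma^2+O(\delta^4)$ to the integral of this quantity. Equation (6) then gives Eq. (9).

**Néel state.** In the $(k,k+\pi)$ basis, $V=(1,\pm\tau_z)^T/\sqrt2$. Hence $V^\dagger UV=(U_1+U_2)/2$ with $U_a=e^{i\theta_a\hat n_a\cdot\vec\tau}$. Here $\omega=2(\lambda_k,\lambda_{k+\pi})$, and the unit vectors $\hat n_{1,2}$ point along $(0,\Delta\sin k,\mu\pm\cos k)$. The determinant is the amplitude of Ref. [12],

$$
f=\tfrac12\big(1+\cos\theta_1\cos\theta_2+\hat n_1\!\cdot\hat n_2\,\sin\theta_1\sin\theta_2\big).
$$

It vanishes exactly when $U_1=-U_2$. For $\Delta\sin2k\ne0$ the axes are not collinear, so this means $\theta=(0,\pi)$ or $(\pi,0)$. In terms of the displacement $(X,Y)$ from either point, the leading term of $f$ is $(X^2+Y^2-2\hat n_1\!\cdot\hat n_2\,XY)/4$, which is positive definite.

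Thus $\#S_k=2$, and Eq. (6) gives Eq. (10). The integral is positive because $\lambda_k/\lambda_{k+\pi}$ is not constant for $\mu>0$. For $\Delta=1$ and $0\le k\le\pi/2$, the vector $(\lambda_k,\lambda_{k+\pi})$ moves monotonically on a circle of squared radius $2(1+\mu^2)$, through the angle $\arctan\min(\mu,1/\mu)$. This gives the closed form.

At $\mu=\Delta=1$, the analytic branches are $\omega=4(\cos\frac k2,\sin\frac k2)$, with $\hat n_1\cdot\hat n_2=\sin k$. At $k=\pm\pi/2$ we have $G=1$. For $|k|<\pi/2$, the map $(k,t)\mapsto\omega t$ is a system of polar coordinates on the sector $\theta_1>|\theta_2|$. The zeros are therefore the points $\omega t=\pi(m_1,m_2)$ of this sector with $m_1+m_2$ odd, and all are conical. Section II then proves Eq. (11).
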